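\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{mathptmx}
\usepackage[left=1.2in, right=1.2in, top=1in, bottom=1in]{geometry}
\usepackage{hyperref}

\DeclareMathOperator{\im}{im}
\newcommand{\m}{\mathfrak m}
\newcommand{\p}{\mathfrak p}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cR}{\mathcal R}
\newcommand{\st}{{}^*\!}

\theoremstyle{definition}
\newtheorem{mydef}{Definition}[section]
\newtheorem{myeg}[mydef]{Example}
\theoremstyle{plain}
\newtheorem{mythm}[mydef]{Theorem}
\newtheorem{lem}[mydef]{Lemma}

\begin{document}

\title{Finite Quotient Hyperfields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the finite hyperfields that are quotients of infinite fields, and use this structure to count them.
The number $Q_r$ of quotient hyperfields of order $r+1$ is at most $\exp\exp(O((\log\log r)^2))$, and so is $2^{r^{o(1)}}$.
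The previous bound had the form $2^{r^2/6-O(r)}$.
It follows that the proportion of hyperfields of order $r+1$ that are quotients is $2^{-r^2/6+O(r)}$.
The number $Q_r$ is polynomially bounded when $r$ has a bounded number of prime factors, but in general it is not even quasipolynomially bounded.
The classification also gives an algorithm deciding whether a finite hyperfield is a quotient of an infinite field, which answers a question of Baker and Jin.
\end{abstract}

\maketitle

\section{Introduction}

Given a field $F$ and a subgroup $N\le F^\times$, the cosets of $N$ can be multiplied and also added, although a sum is usually a union of several cosets.
The resulting structure $F/N$ is the basic example of a hyperfield.
Krasner \cite{Kr} asked whether every hyperfield is such a quotient, and Massouros \cite{Mas} showed that the answer is no.

Let $H_r$ be the number of isomorphism classes of hyperfields of order $r+1$, and let $Q_r$ be the number of these that are quotients of fields.
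Baker and Jin \cite{BJ} showed that finite fields contribute only polynomially many classes.
In their Questions (2) and (4) they asked whether quotients of infinite fields can be recognized by an algorithm, and how the growth rates of $H_r$ and $Q_r$ compare.
They conjectured that $Q_r/H_r\to0$.

Hobby \cite{Ho} proved the conjecture for odd $r$, by combining his theory of blocks with the theorem of Bergelson and Shapiro \cite{BS} and Turnwald \cite{Tu} that $N-N=F$ when $F$ is infinite and $N$ has finite index.
Le and Lowen \cite{LL} then proved that $Q_r/H_r\le e^{-cr}$ for all large $r$.
Their theorem also covers skew fields, which we do not consider.
They showed too that $H_r=2^{r^2/6+O(r)}$, so the resulting upper bound for $Q_r$ is still $2^{r^2/6-O(r)}$.
Linzi \cite{Li} has tabulated the small quotients of finite fields.
Our subject is the contribution of the infinite fields.

Section 2 sets up notation and defines the {\em radical} of a finite quotient.
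This is the part of the multiplicative group that sums of nonzero elements do not detect.

Section 3 proves the main structural fact.
Once the radical is factored out, a finite quotient of an infinite field is controlled by finitely many absolute values.
Section 4 works out what a single absolute value contributes.

Section 5 gives five rules that generate exactly the finite quotients of infinite fields.
This is Theorem \ref{classification}.
It yields a positive answer to Question (2) of \cite{BJ}, in Theorem \ref{algorithm}.

Section 6 contains our main result, Theorem \ref{upper}.
If $r$ has $n$ prime factors counted with multiplicity, then
\[
Q_r\le r^{\exp(C(\log 2n)^2)}
\]
for an absolute constant $C$.
In particular $Q_r=2^{r^{o(1)}}$.
Together with the formula of Le and Lowen for $H_r$, this gives the true rate in the conjecture of Baker and Jin.
For every $\eta>0$,
\[
\log_2\frac{Q_r}{H_r}=-\frac{r^2}{6}-\frac r2-\frac{r_3}{3}+O_\eta(r^\eta),
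\]
where $r_3$ is the largest power of $3$ dividing $r$.

One might hope that $Q_r$ is always bounded by a polynomial, or at least by $\exp((\log r)^{C})$.
Section 7 shows that this is false.
Our two bounds give
\[
\frac32\le\limsup_{r\to\infty}\frac{\log\log\log Q_r}{\log\log\log r}\le2 .
\]
We do not determine the value of this upper limit.

\section{Preliminaries}

We refer to \cite{BJ} for the hyperfield axioms, since only quotients are needed here.
For $N\le F^\times$, the quotient $F/N$ is $(F^\times/N)\cup\{0\}$, where $[z]\in[x]+[y]$ iff $z\in xN+yN$.

Throughout, $G$ is an abelian group of order $r\ge2$.
It plays the role of $F^\times/N$, but we write it {\em additively}, and from now on a sum of sets is an ordinary sumset.
For a finite abelian group $A$, let $\lambda(A)$ be the number of prime factors of $|A|$ with multiplicity.
Put $n=\lambda(G)$.
Every subgroup of $G$ is generated by $n$ elements, so $G$ has at most $r^n$ subgroups and at most $r^n$ automorphisms.
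We write $A^2$ for $A\times A$.
Results stated for $G$ will also be applied to its quotients.

\begin{mydef}
A {\em coloring} of a field $F$ is a homomorphism $\chi\colon F^\times\to G$.
We put
\[
\epsilon=\chi(-1),\qquad \tau(x)=(\chi(x),\chi(1-x)),\qquad T(\chi)=\{\tau(x):x\ne0,1\}\subseteq G^2,
\]
and call $x$ a {\em witness} for $\tau(x)$.
\end{mydef}

When $\chi$ is onto, the hyperfield $F/\ker\chi$ and the triple $(G,\epsilon,T(\chi))$ determine each other up to isomorphism.
In fact $T(\chi)+(\epsilon,0)$ is the relation called $\pi$ in \cite{Ho}.
The substitutions $x\mapsto1-x$ and $x\mapsto1/x$ show that $T(\chi)$ is preserved by
\[
\sigma_2(a,b)=(b,a)\quad\text{and}\quad\sigma_3(a,b)=(-a,\,b-a+\epsilon),
\]
and these symmetries give the blocks of \cite{Ho}.
Let $\sigma_1$ be the identity.
For $g\in G$ and a subgroup $A\le G$, define
\begin{gather*}
\ell_1(g)=(g,0),\qquad \ell_2(g)=(0,g),\qquad \ell_3(g)=(g,g),\\
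L_\epsilon(A)=\ell_1(A)\cup\ell_2(A)\cup(\ell_3(A)+(0,\epsilon)).
\end{gather*}

For a finite set $A\subseteq F$, let $U(A)=\{u\in F:1+Au\subseteq\ker\chi\}$.
The proof of the next lemma is Turnwald's \cite{Tu}.

\begin{lem}\label{ramsey}
If $F$ is infinite, then each $U(A)$ has infinitely many elements of each color in $\im\chi$.
In particular $L_\epsilon(\im\chi)\subseteq T(\chi)$.
\end{lem}

\begin{proof}
Let $Z$ be a finite set with many elements of each color, and put $B=AZ\cup\{0,1\}$.
For large $s$, choose $c_1,\dots,c_s\in F$ with no nonempty subsum equal to zero.
Color $(b_i)\in B^s$ by $\chi(\sum b_ic_i)$, using an extra color when the sum is zero.
The Hales--Jewett theorem gives $t$ and $d\ne0$ such that $t+dB$ is monochromatic.
Then $t\ne0$ and $(d/t)Z\subseteq U(A)$.
For the last statement, take $A=\{-1\}$ and apply the $\sigma_i$.
\end{proof}

\begin{lem}\label{witnesses}
Let $\chi$ be a coloring of a field $k$ with $|k|\ge9r^4$.
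\begin{enumerate}
\item Each element of $T(\chi)$ has more than $r^2$ witnesses, and infinitely many if $k$ is infinite. If $k$ is finite, then $T(\chi)=(\im\chi)^2$.
\item If $\alpha\colon k\to B$ is an additive surjection with $|B|\le r$, then $u\mapsto(\chi(u),\alpha(u))$ takes each value in $\im\chi\times B$ more than $r^2$ times.
\end{enumerate}
\end{lem}

\begin{proof}
Suppose $|k|=q$ is finite, and expand each count in characters.
The nontrivial terms are Jacobi or Gauss sums, of absolute value at most $\sqrt q$.
So each count is at least $(q-2)/r^2-\sqrt q>r^2$.

Suppose $k$ is infinite.
If $x$ is a witness, so is $x+u$ for every $u\in U(\{1/x,1/(x-1)\})$.
For (2), choose a finite $A$ with $\alpha(A)=B$.
If $u\in U(A)$ has color $-g$, then all of $u^{-1}+A$ has color $g$, and $\alpha$ maps this set onto $B$.
Now apply Lemma \ref{ramsey}.
\end{proof}

\begin{lem}\label{tame}
Let $F$ have a nontrivial valuation, with maximal ideal $\m$ and residue field $k$.
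If $\chi(1+\m)=0$ and $\bar\chi$ is the induced coloring of $k$, then
\[
T(\chi)=T(\bar\chi)\cup L_\epsilon(\im\chi).
\]
If the value group is free abelian, every coloring of $k$ is induced by such a $\chi$, whose values on lifts of a basis may be chosen arbitrarily.
\end{lem}

\begin{proof}
The $x$ for which $x$ and $1-x$ are units contribute $T(\bar\chi)$.
For any other $x$, one of $x$, $1-x$ and $1/x$ is in $\m$.
Any element of $F^\times$ can be moved into $\m$ by an $r$-th power, so $\tau(\m-\{0\})=\ell_1(\im\chi)$.
This proves the formula.
The last statement holds because the valuation splits.
\end{proof}

\begin{mydef}
The {\em radical} of a coloring $\chi$ of an infinite field is
\[
W=\{g\in G:T(\chi)+(g,g)\subseteq T(\chi)\}.
\]
The coloring is {\em reduced} if $W=0$.
\end{mydef}

For $F^\times/F^{\times2}$ this is essentially Kaplansky's radical \cite{Ka}.
Since $G$ is finite, $W$ is a subgroup, and applying $\sigma_3$ and $\sigma_2$ gives $T(\chi)+W^2=T(\chi)$.
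So $T(\chi)$ is the preimage of $T(\chi\bmod W)$, and $\chi\bmod W$ is reduced.

\begin{myeg}
Let $G=\mathbb Z/3$, and color $x\in\mathbb Q^\times$ by $\sum_{p\in S}\operatorname{ord}_p(x)$, where $S$ is a set of primes.
If $|S|=1$, then $T(\chi)=L_0(G)$ and $\chi$ is reduced.
If $|S|=2$, weak approximation gives $T(\chi)=L_0(G)+L_0(G)=G^2$, and the radical is all of $G$.
This is the pattern in general: when too many valuations are involved, a radical appears.
\end{myeg}

\section{Finding absolute values}

For the next two lemmas, $F$ is countably infinite, $\chi$ is a nonzero reduced coloring, $N=\ker\chi$ and $T=T(\chi)$.
We will show that the sets $U(A)$ are neighborhoods of zero for finitely many absolute values.

Topologies defined from multiplicative subgroups go back to Koenigsmann; see \cite{DHK}.
Our way of passing from infinitesimals to a finite intersection of valuation rings, and back to the original field, is borrowed from Prestel and Ziegler \cite{PZ} and Johnson \cite{Jo}.
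The two lemmas show that being reduced is enough to make that method apply.

\begin{lem}\label{syndetic}
For each finite $A\subseteq F$ there is a finite $\Phi\subseteq F$ such that for every $t\in F$, some $a\in\Phi$ has $t+a\ne0$ and $1/(t+a)\in U(A)$.
\end{lem}

\begin{proof}
Assume $0,1\in A$, and give $0\in F$ an extra color.
It suffices to find $\Phi$ such that for every $t$, one of the sets $t+a+A$ with $a\in\Phi$ is monochromatic.
Suppose there is none.
Inside the closure of the additive translates of $\chi$ in the product topology, consider the functions $\omega$ that are not constant on any translate of $A$.
They form a compact invariant set, which is nonempty by compactness.
As $(F,+)$ is countable and abelian, this set carries an ergodic invariant probability measure $\mu$.

The extra color occurs at most once in each $\omega$, so it has probability zero.
No $\omega$ is constant.
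Hence there are distinct $g,h\in G$ such that $\alpha=\mu(\omega(0)=g)$ and $\beta=\mu(\omega(0)=h)$ are positive.

Let $(a,b)\in T$, and take distinct witnesses $x_1,\dots,x_s$ with $s>1/(\alpha^2\beta)$.
Choose $\omega$ according to $\mu$, and choose $d$ uniformly from a F{\o}lner set of $(F,+)$.
Nonzero multiples of a F{\o}lner sequence are F{\o}lner sequences.
So by the mean ergodic theorem, the variables $\omega(xd)$ for distinct $x\in F$ are pairwise independent in the limit.
Thus the probability that $\omega(0)=\omega(d)=g$ tends to $\alpha^2$.
By Chebyshev's inequality, the probability that no $\omega(x_id)$ equals $h$ is at most $1/(s\beta)+o(1)$, which is smaller.

So some $\omega$, $d$ and $i$ have $\omega(0)=\omega(d)=g$ and $\omega(x_id)=h$.
This pattern also occurs in a translate of $\chi$, say $\chi(t)=\chi(t+d)=g$ and $\chi(t+x_id)=h$.
Dividing
\[
t+x_id=x_i(t+d)+(1-x_i)t
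\]
by its left side gives $(a+g-h,\,b+g-h)\in T$.
Since $(a,b)$ was arbitrary, $g-h$ is in the radical, a contradiction.
\end{proof}

Let $\st F$ be an ultrapower of $F$ by a nonprincipal ultrafilter on $\mathbb N$.
The coloring extends to $\st F$, with kernel $\st N$ and with the same set $T$.
We will use {\em saturation}: a countable family of internal sets with the finite intersection property has nonempty intersection.
Define
\[
I=\{\xi\in\st F:1+F\xi\subseteq\st N\}=\bigcap_A\st U(A),
\]
where $A$ ranges over the finite subsets of $F$.
Then $FI=I$ and $1\notin I$.
Also $I\ne\{0\}$, by Lemma \ref{ramsey} and saturation.

\begin{lem}\label{infinitesimals}
The set $I$ is closed under addition and multiplication.
\end{lem}

\begin{proof}
Say that $z\in\st F$ {\em splits} if, whenever $x,y\in F^\times$ and $x+y=1$, the element $1+z$ is a sum of two elements of colors $\chi(x)$ and $\chi(y)$.
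If $z$ splits and $1+z$ is nonzero of color $g$, then $T-(g,g)\subseteq T$, so $g=0$.
It follows that if every element of $Fz$ splits, then $z\in I$.
Indeed, the only other possibility is that $0\in1+Fz$.
Then $1+Fz=F$, and $\chi$ would be zero.

Let $\xi,\eta\in I$.
The identity $1+\xi+\eta=(x+\xi)+(y+\eta)$ shows that $\xi+\eta$ splits.
Since $FI=I$, we get $I+I\subseteq I$.
Knowing this, the identity
\[
1+\xi\eta=(x+\xi)(1+\eta)+(y-\xi-x\eta)
\]
shows that $\xi\eta$ splits, and we get $I\cdot I\subseteq I$.
\end{proof}

\begin{mythm}\label{places}
Let $F$ be an infinite field of finite transcendence degree over its prime field, and let $\chi$ be a reduced coloring.
Then there are finitely many inequivalent nontrivial absolute values on $F$, with completions $K_i$, and locally constant colorings $\chi_i$ of the $K_i$, such that
\[
\chi=\sum_i\chi_i|_{F^\times}\qquad\text{and}\qquad T(\chi)=\sum_iT(\chi_i).
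\]
\end{mythm}

\begin{proof}
If $\chi=0$, use the empty family.
Otherwise the lemmas above apply.
Put $R=\{t\in\st F:tI\subseteq I\}$.
By Lemma \ref{infinitesimals}, $R$ is a ring containing $F$, and $I$ is a nonzero proper ideal of $R$.

We have $t\in R$ iff $1+tI\subseteq\st N$.
By saturation this holds iff $1+t\,\st U(A)\subseteq\st N$ for some $A$.
So $R$ is a countable union of internal sets.
Saturation applied to $1+I\cdot I\subseteq\st N$ gives an $A$ with $1+\st U(A)\cdot\st U(A)\subseteq\st N$, and hence $\st U(A)\subseteq R$.
By Lemma \ref{syndetic} and \L o\'s's theorem, there is a finite $\Phi\subseteq F$ such that
\begin{equation}\label{invert}
\text{for every $t\in\st F$ there is $a\in\Phi$ with $1/(t+a)\in R$.}
\end{equation}

If $R$ had distinct maximal ideals $\p_a$ for $a\in\Phi$, the Chinese remainder theorem would give $t\in R$ with $t+a\in\p_a$ for all $a$, contrary to \eqref{invert}.
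So $R$ has finitely many maximal ideals $\p_i$, all nonzero, and $R$ is the intersection of the localizations $O_i=R_{\p_i}$.
Each $O_i$ is a valuation ring of $\st F$.
To see this, let $t\ne0$ and take $s=1/(t+a)\in R$.
If $s\notin\p_i$ then $t=1/s-a\in O_i$, and if $s\in\p_i$ then $1/t=s/(1-as)\in O_i$.

Choose $e_i\in R$ congruent to $1$ modulo $\p_i$ and to $0$ modulo the other maximal ideals.
An element $s\in R$ is outside $\p_i$ iff $se_i+1-e_i$ is a unit of $R$.
So $O_i$ is also a countable union of internal sets.
By saturation it has an internal subset $B_i$ that contains $0$ and contains $t$ or $1/t$ for every $t\ne0$.
Then $B_i$ contains the maximal ideal of $O_i$, and we have the following.
\begin{enumerate}
\item For each $i$, the sets $cB_i$ with $c\ne0$ are a basis of neighborhoods of zero for a nondiscrete V-topology, namely the one defined by $O_i$.
\item There is $c\ne0$ such that $1+\bigcap_icB_i$ lies in the kernel of the coloring. Any nonzero $c\in I$ will do.
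\end{enumerate}

The axioms for a V-topology only quantify over field elements and basic neighborhoods, so (1) and (2) are first-order statements.
By \L o\'s's theorem they hold in $F$, for suitable subsets of $F$.
The theorem of Kowalsky--D\"urbaum and Fleischer \cite[Appendix B]{EP} says that every V-topology comes from an absolute value or a valuation.
A valuation on $F$ has finite rank, and defines the same topology as its rank one coarsening.
So we have finitely many inequivalent absolute values such that $\chi(x)=0$ whenever $x$ is close to $1$ in all of them.

By weak approximation, $F^\times$ is dense in $\prod K_i^\times$.
Hence $\chi$ extends to a locally constant homomorphism on this product, and we let the $\chi_i$ be its components.
The formula for $T(\chi)$ holds because $F-\{0,1\}$ is dense in $\prod(K_i-\{0,1\})$.
\end{proof}

\section{Complete fields}

In this section $K$ is complete for a nontrivial real valuation $v$, with ring $O$, maximal ideal $\m$ and residue field $k$, and $\chi$ is a locally constant coloring.
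If $v$ is discrete, we take its value group to be $\mathbb Z$ and fix a uniformizer $\varpi$.
For real $\gamma>0$ and $\beta\ge0$, put
\[
\m_\gamma=\{x:v(x)\ge\gamma\},\quad D_\gamma=\chi(1+\m_\gamma),\quad D_0=\chi(O^\times),\quad D_{\beta+}=\bigcup_{\gamma>\beta}D_\gamma .
\]
These subgroups decrease, and are eventually zero.
Let $\bar\chi\colon k^\times\to G/D_{0+}$ be the induced coloring.
Put $X_\beta=\{x:v(x)=\beta,\ v(1-x)=0\}$.
As in Lemma \ref{tame},
\begin{equation}\label{decomposition}
T(\chi)=\tau(X_0)\cup C\cup\sigma_2C\cup\sigma_3C,\qquad\text{where } C=\bigcup_{\beta>0}\tau(X_\beta).
\end{equation}

Fix $\beta$ for the moment.
Write $E_\gamma=D_\gamma\times D_{\beta+\gamma}$ for $\gamma>0$, and let $E=D_{0+}\times D_{\beta+}$ be its value for small $\gamma$.
For $x\in X_\beta$ let $x^\dagger=x/(x-1)$.
Then $v(x^\dagger)=\beta$ and $v(x^\dagger-y^\dagger)=v(x-y)$, and for $h\in\m_\gamma$ we have
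\begin{equation}\label{perturb}
\tau(x(1+h))-\tau(x)=(\chi(1+h),\chi(1+x^\dagger h))\in E_\gamma .
\end{equation}
Modulo $E_{2\gamma}$, this is an additive function of $h\in\m_\gamma$.

Let $\psi$ be a complex character of $G^2$ that is trivial on $E_{2\gamma}$.
Call $x$ {\em $(\psi,\gamma)$-stationary} if $\psi$ kills \eqref{perturb} for all $h\in\m_\gamma$.
As in the classical evaluation of Jacobi sums modulo prime powers, stationary points lie close together.

\begin{lem}\label{stationary}
If distinct $x,y\in X_\beta$ are $(\psi,\gamma)$-stationary and $\eta=v(y/x-1)$, then $\psi$ is trivial on $E_{\gamma+\eta}$.
\end{lem}

\begin{proof}
Write $\psi(a,b)=\psi_1(a)\psi_2(b)$.
The map $z\mapsto\psi_2(\chi(1+z))$ is an additive character of $\m_{\beta+\gamma}$.
Comparing the conditions at $x$ and $y$ shows that it kills $(x^\dagger-y^\dagger)\m_\gamma=\m_{\beta+\gamma+\eta}$.
The condition at $x$, for $h\in\m_{\gamma+\eta}$, now shows that $\psi_1$ kills $D_{\gamma+\eta}$.
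\end{proof}

\begin{lem}\label{lifting}
There is $\delta\in(0,1)$ such that $\tau(x(1+\m_\delta))=\tau(x)+E$ for all $x\in X_\beta$ outside at most $r^2$ cosets of $1+\m_\delta$.
\end{lem}

\begin{proof}
Choose $0=\gamma_0<\dots<\gamma_s$ so that $E_\gamma$ is constant on each interval $(\gamma_{i-1},\gamma_i)$ and is zero for $\gamma>\gamma_s$.
Take $\delta$ less than a third of each gap.
For each character $\psi$ that is nontrivial on $E$, there is one $i\ge1$ such that $\psi$ is trivial on $E_{\gamma_i+\delta}$ but not on $E_{\gamma_i-\delta}$.
Note that $2(\gamma_i-\delta)>\gamma_i+\delta$.
By Lemma \ref{stationary}, the $(\psi,\gamma_i-\delta)$-stationary points lie in one coset of $1+\m_\delta$.
Discard these cosets, at most one for each $\psi$.

For any remaining $x$ and any $i$, formula \eqref{perturb} defines a homomorphism from $\m_{\gamma_i-\delta}$ to $E_{\gamma_i-\delta}/E_{\gamma_i+\delta}$.
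It is onto, since no nontrivial character kills its image.
We can therefore reach any element of $\tau(x)+E$ by correcting $x$ successively for $i=1,\dots,s$.
The corrections never leave the coset $x(1+\m_\delta)$.
\end{proof}

\begin{mythm}\label{complete}
Suppose that $v$ is not discrete, or that $|k|\ge9r^4$.
Then $\tau(X_0)$ is the preimage in $G^2$ of $T(\bar\chi)$.
If $v$ is not discrete, then $C=\im\chi\times D_{0+}$.
If $v$ is discrete, then
\[
C=\bigcup_{j\ge1}(j\chi(\varpi)+D_0)\times D_j .
\]
\end{mythm}

\begin{proof}
In each case the inclusion from left to right is clear.
If $v$ is not discrete, every coset of $1+\m$ contains infinitely many cosets of $1+\m_\delta$.
So Lemma \ref{lifting} gives $\tau(x(1+\m))=\tau(x)+E$ for every $x\in X_\beta$.
For $\beta=0$ this is the first claim.
Since $v(\ker\chi)$ is dense in $\mathbb R$, each color is taken by some $x$ whose value $\beta>0$ is so small that $D_{\beta+}=D_{0+}$.
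This gives the formula for $C$.

Now let $v$ be discrete, so that $\m_\delta=\m$.
By Lemma \ref{lifting}, $\tau(X_\beta)$ contains any coset of $E$ that is hit by more than $r^2$ cosets of $1+\m$.
For $\beta=0$, use Lemma \ref{witnesses}(1).
For $\beta=j\ge1$, write $x=\varpi^ju$, and use Lemma \ref{witnesses}(2) with the surjection $k\to D_j/D_{j+1}$ given by $\bar u\mapsto\chi(1-\varpi^ju)$.
\end{proof}

\begin{mydef}
A {\em cusp} is a set $\bigcup_{j\ge1}(jg+A_0)\times A_j$, where $g\in G$ and $A_0\supseteq A_1\supseteq\cdots$ are subgroups of $G$.
\end{mydef}

Both formulas for $C$ give cusps, and the preimage of a cusp from a quotient of $G$ is a cusp.
Only the terms with $j\le r$ matter, and a chain has at most $n+1$ distinct members.
So there are $r^{O(n^2)}$ cusps.

For local fields with small residue field we have no formula, but we can bound the number of possibilities.

\begin{mythm}\label{localcount}
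As $K$ ranges over $\mathbb R$, $\mathbb C$ and the complete valued fields with finite residue field, the locally constant colorings $K^\times\to G$ give at most $r^{O(n^6)}$ sets $T(\chi)$.
\end{mythm}

\begin{proof}
The archimedean fields give at most $r$ sets.
The fields covered by Theorem \ref{complete} give $r^{O(n^2)}$, using Lemma \ref{witnesses}(1) to count the sets $T(\bar\chi)$.
So let $v$ be discrete and $q=|k|<9r^4$, where $q$ is a power of the prime $p$.
Put $\Delta=4n+4$ and $M=1+2n\Delta$.
We claim that for every $\beta$,
\begin{equation}\label{conductor}
\tau(X_\beta)+E_M=\tau(X_\beta).
\end{equation}

Fix $x\in X_\beta$, let $y$ be Haar-random in $x(1+\m)$, and put $f=\tau(y)-\tau(x)\in E_1$.
Since $E_1$ is a $p$-group, $|E_1|\le q^{2n}$.
For a character $\psi$ of $E_1$, extended in any way to $G^2$, let $S(\psi)$ be the mean of $\psi(f)$.
Let $c\ge1$ be the least integer such that $\psi$ is trivial on $E_c$, and put $a=\lceil c/2\rceil$.
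Split $x(1+\m)$ into $q^{a-1}$ cosets of $1+\m^a$.
The mean on one of them is a root of unity if its points are $(\psi,a)$-stationary, and is zero otherwise.
By Lemma \ref{stationary}, two stationary points have $\eta\ge c-a\ge a-1$, so at most $q$ cosets contribute.
Thus $q^{a-1}S(\psi)$ is an algebraic integer of absolute value at most $q$.

As $\lambda(E_1)\le2n$, there is a positive integer $i\le M$ with $E_i=E_{i+\Delta}$.
For $t\in E_1$,
\[
|E_1|\Pr(f=t)=\sum_\psi\overline{\psi(t)}\,S(\psi).
\]
The terms with $c\le i$ add up to $[E_1:E_i]\Pr(f\in t+E_i)$.
This number is rational, and becomes an algebraic integer when multiplied by $q^{\lceil i/2\rceil-1}$.
So it is either zero or at least $q^{1-\lceil i/2\rceil}$.
All other terms have $c>i+\Delta$, and their total has absolute value at most
\[
q^{2n}\,q^{2-\lceil i/2\rceil-\Delta/2}=q^{-\lceil i/2\rceil}.
\]
Hence $f$ takes the value $t$ whenever it takes a value in $t+E_i$.
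This proves \eqref{conductor}.

The ring $\bar O=O/\m^M$ has the form $W(\mathbb F_q)[X]/(X^M,\,p-\sum_{0<j<M}[a_j]X^j)$, where $W(\mathbb F_q)$ is the ring of Witt vectors and $[a_j]$ are Teichm\"uller representatives.
So there are at most $q^M=r^{O(n^2)}$ choices of $\bar O$ for each $q$.
By \eqref{conductor}, $\tau(X_\beta)$ is determined by $\bar O$, by $E_M$, by $\beta\chi(\varpi)$, by the homomorphism $\bar O^\times\to G/D_M$, and, when $\beta\ge1$, by the map
\[
\bar O\to G/D_{\beta+M},\qquad u\mapsto\chi(1-\varpi^\beta u).
\]
The last map is a homomorphism for the group law $u+u'-wuu'$, where $w\in\bar O$ is the class of $\varpi^\beta$.
An abelian group $B$ has at most $|B|^n$ homomorphisms to a given quotient of $G$.
So altogether there are $r^{O(n^3)}$ possible sets $\tau(X_\beta)$.

At most $nM=O(n^3)$ integers $\beta\ge1$ have $D_\beta\ne D_{\beta+M}$.
These and $\beta=0$ account for $r^{O(n^6)}$ possibilities in \eqref{decomposition}.
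For all other $\beta$, \eqref{conductor} gives $\tau(X_\beta)=(\beta\chi(\varpi)+D_0)\times D_\beta$.
Those $\beta$ form at most $n+1$ intervals, on each of which $D_\beta$ is constant.
The union over an interval is determined by $\chi(\varpi)$, two subgroups, the first term modulo $r$, and the length truncated at $r$.
This contributes only a further factor $r^{O(n^2)}$.
\end{proof}

\section{Which hyperfields are quotients}

We can now classify the finite quotients of infinite fields.
They are built from local pieces by sums and extensions, much as in the elementary type conjecture for Witt rings \cite{Mar}.
To get an exact statement, we must keep track of the characteristic and of roots of unity.

For a prime field $P$, let $\mu_P$ be its group of roots of unity.
Let $\cR_P(G)$ be the set of pairs $(T(\chi),\chi|_{\mu_P})$, where $\chi$ is a coloring of an infinite field containing $P$.
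A pair $(T,\zeta)$ determines $\epsilon=\zeta(-1)$.
It also determines its {\em image} $\im\chi$, which is the first projection of $T$.

\begin{mythm}\label{classification}
The sets $\cR_P(G)$, for all $P$ and all finite abelian $G$, form the smallest family closed under the following rules.
\begin{enumerate}
\item[(R1)] The pair of a locally constant coloring of a local field containing $P$, archimedean or not, is in $\cR_P(G)$.
\item[(R2)] If $(T,\zeta)$ and $(T',\zeta')$ are in $\cR_P(G)$, so is $(T+T',\zeta+\zeta')$.
\item[(R3)] If $(T,\zeta)\in\cR_P(G/W)$, then the preimage of $T$, with any homomorphism $\mu_P\to G$ lifting $\zeta$, is in $\cR_P(G)$.
\item[(R4)] Let $(T,\zeta)$ be in $\cR_P(G)$ or come from a coloring of a finite field containing $P$, and let $A\le G$ contain its image. Then $(T\cup L_\epsilon(A),\zeta)\in\cR_P(G)$ and $(T\cup L_\epsilon(A),\,-1\mapsto\epsilon)\in\cR_{\mathbb Q}(G)$.
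\item[(R5)] Let $(T,\zeta)\in\cR_{\mathbb F_p}(G)$ have image $D_0$, let $g\in G$, and let $e\in\{1,2,\dots,\infty\}$. Put $P=\mathbb Q$ if $e$ is finite, and $P=\mathbb F_p$ otherwise. Let $D_0\supseteq D_1\supseteq\cdots$ be subgroups, eventually zero, such that
\[
pD_j\subseteq D_{\min(pj,\,j+e)}\ \text{ for } j\ge1,\quad\text{with equality for } j>e/(p-1).
\]
Let $\zeta'\colon\mu_P\to G$ be obtained from $\zeta$ by reduction modulo $p$, except that if $p=2$ and $e$ is finite, $\zeta'$ may be any homomorphism into $D_e$. Put $C=\bigcup_{j\ge1}(jg+D_0)\times D_j$ and $\epsilon=\zeta'(-1)$. Then
\[
\bigl((T+D_1^2)\cup C\cup\sigma_2C\cup\sigma_3C,\ \zeta'\bigr)\in\cR_P(G).
\]
\end{enumerate}
\end{mythm}

\begin{proof}
We first show that the rules generate every pair.
By passing to an infinite subfield containing a witness for each element of $T(\chi)$, we may assume that $F$ has finite transcendence degree.
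Let $\dim F$ be this degree, increased by one in characteristic zero.
By Abhyankar's inequality, the residue field of a nontrivial valuation has smaller dimension.
We use induction on $\dim F$.

By (R3) we may factor out the radical.
By Theorem \ref{places} and (R2), it is then enough to treat a locally constant coloring of a completion $K$ of $F$.
Rule (R1) covers local fields, and also the zero coloring.
If the valuation is not discrete, Theorem \ref{complete} shows that the pair arises from that of $\bar\chi$ by (R4) and then (R3).
So let it be discrete with infinite residue field.
If the residue characteristic is zero, then $1+\m$ is divisible, so $D_1=0$ and (R4) applies.
Otherwise put $e=v(p)$ and $U_j=1+\m^j$.
The $p$-th power map sends $U_j$ into $U_{\min(pj,j+e)}$, and onto it when $j>e/(p-1)$.
Also $-1\in U_e$ if $p=2$ and $e$ is finite.
Apply (R3) to $\bar\chi$, taking for the lift of $\zeta$ the values of $\chi$ on Teichm\"uller representatives.
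By Theorem \ref{complete}, rule (R5) then gives the pair of $\chi$.

It remains to show that the rules are valid.
Rule (R1) is clear.
Rule (R4) follows from Lemma \ref{tame}, by adjoining variables and by the fact that every field is the residue field of a discretely valued field of characteristic zero.

For the others, note that each pair in $\cR_P(G)$ is realized on $P_d=P(t_1,\dots,t_d)$ for all large $d$.
Indeed, a finite set of witnesses generates the residue field of some localization of $P[t_1,\dots,t_d]$ at a prime.
This local ring is regular, so a regular system of parameters gives a valuation on $P_d$ with the same residue field and with free value group.
Lemma \ref{tame} extends the coloring with the same image, and by Lemma \ref{ramsey} this does not change $T$.

For (R2), realize both pairs on $P_d$.
Extend one coloring to $P_d(t)$ through the valuation at $t=0$ and the other through the valuation at $t=1$, keeping their images.
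By weak approximation their sum has the required pair.
For (R3), the group $P_d^\times$ is the product of $\mu_P$ and a free abelian group, so the coloring lifts to $G$ with the prescribed values on $\mu_P$.
Now add the pair $(L_0(W),0)$ twice, and note that $L_0(W)+L_0(W)=W^2$.

For (R5), realize $(T,\zeta)$ by a coloring $\chi_0$ of $k=\mathbb F_p(t_1,\dots,t_d)$.
If $e=\infty$, let $K=k((\varpi))$.
Otherwise complete $\mathbb Q_p(t_1,\dots,t_d)$ for the Gauss valuation, and obtain $K$ by adjoining $\varpi$ with $p=t_1\varpi^e$.
Since $k^\times$ is the product of $\mathbb F_p^\times$ and a free group, $K^\times\cong\varpi^{\mathbb Z}\times k^\times\times U_1$.
We send $\varpi$ to $g$ and use $\chi_0$ on $k^\times$.
By Theorem \ref{complete}, we only need a homomorphism $\omega$ on $U_1$ with $\omega(U_j)=D_j$ for all $j\ge1$.
In the exceptional case where $p=2$ and $e$ is finite, we also need $\omega(-1)=\epsilon$.

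Identify each $U_j/U_{j+1}$ with $k$, and call it level $j$.
The $p$-th power map takes level $j$ to level $\min(pj,j+e)$, by $x\mapsto x^p$, $x^p+t_1x$ or $t_1x$, according as $j$ is less than, equal to or greater than $e/(p-1)$.
The first two maps have infinite cokernel, as one sees from degrees in $t_1$.
All the maps are injective, except at level $e$ in the exceptional case.
There the kernel is generated by the class $t_1$ of $-1$, which is not a square and so does not come from a lower level.

Choose $B_j\subseteq U_j$ lifting an $\mathbb F_p$-basis of level $j$ modulo the part coming from a lower level, with $-1\in B_e$ in the exceptional case.
Then $B_j$ is infinite for $j\le pe/(p-1)$ and empty for larger $j$.
By induction, the leading terms of the elements $b^{p^s}\ne1$, for $b\in\bigcup B_j$ and $s\ge0$, give a basis of each level.
Take $c$ with $D_c=0$.
It follows that $U_1/U_c$ is the direct sum of the cyclic groups generated by the elements $b$, and that $U_j/U_c$ for $j\le c$ is generated by the $b^{p^s}$ lying in $U_j$.

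Let $\omega$ map each nonempty $B_j$ onto $D_j$, with $\omega(-1)=\epsilon$ in the exceptional case.
The inclusions in (R5) make $\omega$ well defined on $U_1/U_c$, with $\omega(U_j)\subseteq D_j$.
Equality holds for $j\le pe/(p-1)$ by construction, and for larger $j$ because $D_j=pD_{j-e}$.
\end{proof}

\begin{mythm}\label{algorithm}
There is an algorithm that decides whether a given finite hyperfield is a quotient of an infinite field.
\end{mythm}

\begin{proof}
The pairs in (R1) can be listed effectively.
Indeed, a nonarchimedean local field is $\mathbb F_q((t))$ or a completion of a number field, and a locally constant coloring factors through some finitely generated group $K^\times/(1+\m^c)$.
Its set $T$ is computed from \eqref{decomposition}, using $\beta\le c+r$ and finitely many residue classes.
So by Theorem \ref{classification} we can list all finite quotients of infinite fields.

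On the other hand, the infinite fields with a coloring that induces the given hyperfield are the models of a recursive first-order theory.
If there is no model, the completeness theorem provides a proof of a contradiction.
Search the list and search for such a proof simultaneously.
Exactly one search ends.
\end{proof}

\section{Numbers of quotient hyperfields}

The induction above describes $T(\chi)$ by a tree, and Section 4 bounds the number of choices at each node.
But the tree we get from a field can be arbitrarily large.
Our task is to show that most of a large tree has no effect on $T(\chi)$.

Call $T\subseteq G^2$ a {\em piece} with group $A\le G$ if $\ell_1(A)\cup\ell_2(A)\subseteq T\subseteq A^2$.
Then
\begin{equation}\label{fill}
T+\ell_i(A)=A^2\qquad\text{for } i=1,2,3.
\end{equation}
A piece is {\em basic} if it is the preimage of one of the sets in Theorem \ref{localcount}, formed for a quotient of $G$.
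There are $r^{O(n^6)}$ basic pieces, and they include every square $A^2$.

\begin{mydef}
A {\em tree for $T$} is a finite rooted tree in which each node $v$ carries a piece $T_v$ with group $G_v$, and the root carries $T$.
Each node has one of three types.
\begin{enumerate}
\item A {\em leaf} carries a basic piece.
\item A {\em sum node} carries the sum of the pieces of its children.
\item An {\em extension node} $v$ has one child $v'$, with $G_{v'}\subsetneq G_v$, and $T_v=T_{v'}\cup C_v^1\cup C_v^2\cup C_v^3$. Here $C_v^i=\sigma_iC$ for some value of $\epsilon\in G$ and some cusp $C\supseteq\ell_1(G_v)$, and $C_v^i+\ell_i(G_{v'})=C_v^i$.
\end{enumerate}
\end{mydef}

We draw the root at the top, so the groups decrease downwards.
Since every piece contains zero, $\sum_{u\in\cA}T_u\subseteq T$ for every antichain $\cA$ of nodes.
For a set $J$ of indices, we write $G_J=\sum_{u\in J}G_u$.

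\begin{lem}\label{treeexists}
If $\chi$ is a coloring of an infinite field with values in a quotient of $G$, then the preimage of $T(\chi)$ in $G^2$ has a tree.
\end{lem}

\begin{proof}
We use the same induction on dimension as in Theorem \ref{classification}.
Factoring out the radical does not change the preimage.
The zero coloring gives a leaf, and otherwise Theorem \ref{places} gives a sum node.
A completion that is archimedean or has finite residue field gives a leaf.
For any other completion, Theorem \ref{complete} and induction give a tree for the preimage of $\tau(X_0)$.
If $D_0\ne\im\chi$, then \eqref{decomposition} supplies an extension node above it.
If $D_0=\im\chi$, then $C\subseteq D_0\times D_{0+}\subseteq\tau(X_0)$ by Lemma \ref{ramsey}.
As $\tau(X_0)$ is preserved by the $\sigma_i$, no new node is needed.
\end{proof}

The next lemma is a form of the Hall--Rado transversal theorem, with its usual submodular proof \cite{We}.

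\begin{lem}\label{rado}
Let $T_u$ be a family of at least $2n$ pieces, and let $W\le G$ contain none of their groups $G_u$.
Then there is a nonempty subfamily $J$ such that $W'=W+G_J$ satisfies
\[
|J|=2\lambda(W'/W)\qquad\text{and}\qquad W^2+\sum_{u\in J}T_u=(W')^2 .
\]
\end{lem}

\begin{proof}
Passing to $G/W$, assume $W=0$.
Take a minimal nonempty $J$ with $2\lambda(G_J)\le|J|$.
By minimality equality holds, and the groups $B_u=G_u^2$ satisfy $\lambda(B_{J'})\ge|J'|$ for all $J'\subseteq J$.

We replace the $B_u$ one at a time by $\ell_1(G_u)$ or $\ell_2(G_u)$, keeping these inequalities.
If neither choice works at $u$, there are $J_1,J_2\subseteq J-\{u\}$ with $\lambda(B_{J_i}+\ell_i(G_u))\le|J_i|$.
The sum of these two groups is $B_{J_1\cup J_2\cup\{u\}}$, and their intersection contains $B_{J_1\cap J_2}$.
So $|J_1|+|J_2|\ge|J_1\cup J_2|+1+|J_1\cap J_2|$, which is false.
At the end $B_u\subseteq T_u$ for all $u\in J$, and $\lambda(B_J)\ge2\lambda(G_J)$ forces $B_J=G_J^2$.
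\end{proof}

Now fix a tree for $T$ with as few nodes as possible.
Let $S$ be the antichain of nonleaf nodes whose children are all leaves.
Order $S$ from left to right, so that the members below any given node form an interval.

\begin{lem}\label{context}
For each $v\in S$ there are subgroups $W_1(v),W_2(v),W_3(v)$, none containing $G_v$, with the following property.
Whenever a subset of $S$ is divided into $8n$ consecutive nonempty intervals, one of them, $J$, has $G_J\subseteq W_i(v)$ for some $i$.
\end{lem}

\begin{proof}
Replace the subtree at $v$ by the leaf $G_v^2$, and recompute the pieces above it.
No group changes, so this is a smaller tree, and by minimality its root piece is larger than $T$.
Expanding a new element along the path to $v$, we find $c$ with
\begin{equation}\label{visible}
c+G_v^2\not\subseteq T,
\end{equation}
where $c$ is in the sum of the pieces at the siblings of the nodes on this path.

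Consider a subgroup $W$ and a partition $\cA_0\sqcup\cA_1\sqcup\{v\}$ of an antichain, such that
\[
\sum_{u\in\cA_0}T_u=W^2,\qquad|\cA_0|\le2\lambda(W),\qquad c\in W^2+\sum_{u\in\cA_1}T_u .
\]
Such data exist with $W=0$. Choose them with $W$ maximal.
Write $c\in W^2+\sum_{u\in\cA_1}t_u$ with $t_u\in T_u$.
By repeatedly replacing members of $\cA_1$ with their children, we may assume that each $u\in\cA_1$ is either a leaf, or an extension node with $t_u\in C_u^{i(u)}$ for some $i(u)$.
We may also delete from $\cA_1$ every $u$ with $G_u\subseteq W$.

Let $W_i(v)$ be the sum of $W$ and the groups $G_{u'}$, over the extension nodes $u\in\cA_1$ with $i(u)=i$.
Then $c+\ell_i(W_i(v))+T_v\subseteq T$.
By \eqref{fill} and \eqref{visible}, $W_i(v)$ cannot contain $G_v$.

Let $\cB$ consist of the $s\in S$ that are incomparable with all of $\cA_0\cup\cA_1\cup\{v\}$ and have $G_s\not\subseteq W$.
Then $|\cA_1|+|\cB|<2n$.
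Otherwise Lemma \ref{rado} gives $J\subseteq\cA_1\cup\cB$, and the data $W'$, $\cA_0\cup J$, $\cA_1-J$ contradict maximality.

Call $s\in S$ {\em exceptional} if it is in $\cB$, or is equal to or above a member of $\cA_0\cup\cA_1\cup\{v\}$.
There are at most $4n$ exceptional nodes.
Any other $s\in S$ has $G_s\subseteq W$, unless it lies strictly below some $u\in\cA_1$.
The nodes of $S$ strictly below $u$ form an interval, and their groups lie in $W_{i(u)}(v)$.

In the given subset of $S$, mark the exceptional nodes, and mark the first and last node strictly below each $u\in\cA_1$.
Fewer than $8n$ nodes are marked, so some interval $J$ has no marked node.
Either $J$ lies entirely below one $u\in\cA_1$, or $G_J\subseteq W$.
\end{proof}

\begin{lem}\label{smalltree}
A smallest tree has $\exp(O((\log2n)^2))$ nodes.
\end{lem}

\begin{proof}
No sum node is a child of a sum node, as the two could be merged.
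A path has at most $n$ extension nodes, and hence at most $2n+1$ nonleaf nodes.
At a sum node, take a maximal set of children whose pieces add up to a square $W^2$.
It has at most one member, since it could be replaced by a single leaf.
The other children have groups not contained in $W$, and by Lemma \ref{rado} there are fewer than $2n$ of them.
Every nonleaf node is equal to or above a member of $S$.
So there are at most $1+2n(2n+1)|S|$ nodes, and it remains to bound $|S|$.

We maintain a nonempty set $S'\subseteq S$ and subgroups $Z_1,Z_2,Z_3$, such that $Z_i\subseteq W_i(v)$ for all $v\in S'$.
Initially $S'=S$ and $Z_i=0$.
Put $d_i=\lambda((G_{S'}+Z_i)/Z_i)$.
Since $G_v\not\subseteq W_i(v)$, we always have $1\le d_i\le n$.

If $|S'|\ge8n$, divide $S'$ into $8n$ intervals, each of size at least $|S'|/(16n)$.
By Lemma \ref{context}, there are an interval $J$ and an index $i$ such that
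\[
S''=\{v\in S':G_J\subseteq W_i(v)\}
\]
has size at least $|S'|/(24n)$.
If $\lambda((G_J+Z_i)/Z_i)\le d_i/2$, replace $S'$ by $J$.
Otherwise replace $S'$ by $S''$ and $Z_i$ by $Z_i+G_J$.
In both cases $d_i$ falls to at most half its value, and the other two numbers do not increase.
So the process stops within $3\log_2n$ steps, giving $|S|<8n(24n)^{3\log_2n}$.
\end{proof}

\begin{mythm}\label{upper}
There is an absolute constant $C$ such that, if $r\ge2$ has $n$ prime factors counted with multiplicity, then
\[
Q_r\le r^{\exp(C(\log2n)^2)}.
\]
In particular $Q_r\le\exp\exp(O((\log\log r)^2))$, and $Q_r$ is polynomially bounded when $n$ is bounded.
\end{mythm}

\begin{proof}
There are at most $2^n\le r$ abelian groups of order $r$, and at most $r$ choices of $\epsilon$.
By Lemma \ref{witnesses}, finite fields give $r^{O(1)}$ sets $T$.
By Lemmas \ref{treeexists} and \ref{smalltree}, every other $T$ has a tree with at most $s=\exp(O((\log2n)^2))$ nodes.
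There are at most $4^s$ shapes for the tree, and $r^{O(n^6)}$ choices of type and data at each node.
This proves the first bound, and the second follows from $n\le\log_2r$.
\end{proof}

\begin{mythm}\label{ratio}
Let $r_3$ be the largest power of $3$ dividing $r$.
For every $\eta>0$,
\[
\log_2(Q_r/H_r)=-r^2/6-r/2-r_3/3+O_\eta(r^\eta).
\]
\end{mythm}

\begin{proof}
Le and Lowen \cite[Theorem 1.14]{LL} prove that the number of isomorphism classes of hyperfields with multiplicative group $G$ is
\[
(1-o(1))\,\frac{|G[2]|}{|\operatorname{Aut}G|}\,2^{(r^2+3r+2|G[3]|)/6}
\]
as $r=|G|\to\infty$, where $G[j]$ is the $j$-torsion subgroup.
The largest value of $|G[3]|$ is $r_3$, so $\log_2H_r=r^2/6+r/2+r_3/3+O((\log r)^2)$.
We have $Q_r\ge1$ by (R4), and $\log Q_r=O_\eta(r^\eta)$ by Theorem \ref{upper}.
\end{proof}

\section{A large family of quotients}

We finish by showing that trees of polynomial size in $n$ are not enough.
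The idea is to match the three directions $\ell_1,\ell_2,\ell_3$ with the three primes $p_1=2$, $p_2=3$ and $p_3=5$.
Let $\Lambda=\mathbb Z/30$, and define $\theta\colon\Lambda^2\to\Lambda$ by $\theta(x,y)=2x+3y$.
Then
\[
\theta(\ell_i(z))=p_iz,\qquad\text{and}\qquad p_j\in p_i\Lambda\ \text{ only if } i=j.
\]

The next lemma is a version of the construction of Frankl and Wilson \cite{FW}.
For its use with several primes, see \cite{BBR} and \cite{AL}.

\begin{lem}\label{vectors}
Let $\Sigma=\{0,1\}^m$.
There is a free $\Lambda$-module $V$ of rank at most $(m+1)^{5\sqrt m}$, with vectors $g_a$ and linear forms $\phi_a$ for $a\in\Sigma$, and indices $i(a,b)\in\{1,2,3\}$ for $a\ne b$, such that
\[
\phi_a(g_a)=1\qquad\text{and}\qquad p_{i(a,b)}\,\phi_a(g_b)=0 .
\]
Moreover, for each $a$ there is $b$ with $i(a,b)=2$.
\end{lem}

\begin{proof}
Let $q_i$ be the least power of $p_i$ exceeding $\sqrt m$, and let $d$ be the Hamming distance from $a$ to $b$.
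By Lucas's theorem, $\binom{d+q_i-1}{q_i-1}$ is $1$ modulo $p_i$ if $q_i\mid d$, and is $0$ modulo $p_i$ otherwise.
For fixed $a$, it is a multilinear polynomial in $b$ with integer coefficients and degree less than $5\sqrt m$.
Let $g_b$ list the values at $b$ of all multilinear monomials of such degrees.
By the Chinese remainder theorem, choose $\phi_a$ so that $\phi_a(g_b)$ agrees with the binomial coefficient modulo each $p_i$.
If $0<d\le m$, at most one $q_i$ divides $d$, so a suitable $i(a,b)$ exists.
If $d=1$, none does, and we take $i(a,b)=2$.
\end{proof}

\begin{mythm}\label{lower}
There is $c>0$ such that for all sufficiently large powers $r$ of $30$,
\[
Q_r\ge\exp\exp\left(c\,\frac{(\log\log r)^{3/2}}{\log\log\log r}\right).
\]
\end{mythm}

\begin{proof}
Let $r=30^N$, and put $m=\lfloor(\log N)/7\rfloor$ and $h=\lfloor\sqrt m/\log(m+1)\rfloor$.
Take $\Sigma$ and $V$ from Lemma \ref{vectors}.
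For a word $w$ of length $j\le h$ over $\Sigma$, let $g_w\in V^{\otimes j}$ and $\phi_w$ be the tensor products of the vectors and forms of its letters.

For large $N$ we have $(h2^m+1)e^{5m}\le N$.
So $G=\Lambda^N$ can be written as a direct sum containing a copy of $V^{\otimes j}$ labeled $(j,b)$, for each $0\le j<h$ and $b\in\Sigma$, and a copy of $V^{\otimes h}$ labeled $*$.
For a word $wb$ with last letter $b$, let $e_{wb}$ be $g_w$ placed in the summand $(|w|,b)$.
For $y\in\Sigma^h$, let $z_y$ be $g_y$ placed in the summand $*$.

Fix $Y\subseteq\Sigma^h$.
For a nonempty word $w$, let $G_w$ be generated by the $e_{w'}$ with $w'$ beginning with $w$, and the $z_y$ with $y\in Y$ beginning with $w$.
Let $G_\emptyset=G$.
Define $T_w=L_0(G_w)$ for $|w|=h$, and otherwise
\[
T_w=L_0(G_w)\cup\sum_{b\in\Sigma}T_{wb}.
\]
By (R2) and (R4), $(G,0,T_\emptyset)$ describes a quotient hyperfield.
We will show that $T_\emptyset$ determines $Y$.

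Let $y=y_1\cdots y_h\in\Sigma^h$, and write $w_j=y_1\cdots y_j$.
Define homomorphisms $\Theta_{j,b}\colon G^2\to\Lambda$ by projecting both coordinates to the summand $(j,b)$, applying $\phi_{w_j}$ to each, and then applying $\theta$.
Define $\Theta_*$ in the same way, using the summand $*$ and $\phi_y$.
Each of these maps sends $\ell_i(G)$ into $p_i\Lambda$.
Call $t\in G^2$ {\em $j$-good} if
\[
\Theta_*(t)=2\quad\text{and}\quad\Theta_{j',b}(t)=p_{i(y_{j'+1},b)}\quad\text{whenever } j\le j'<h\text{ and } b\ne y_{j'+1}.
\]
We claim that $y\in Y$ iff $T_\emptyset$ contains a $0$-good element.
If $y\in Y$, then
\[
\ell_1(z_y)+\sum_{j<h}\ \sum_{b\ne y_{j+1}}\ell_{i(y_{j+1},b)}(e_{w_jb})
\]
is such an element.

Conversely, suppose that $j<h$ and $t\in T_{w_j}$ is $j$-good.
Then $\Theta_*(t)=2$ and some $\Theta_{j,b}(t)=3$, so $t\notin L_0(G)$.
Hence $t=\sum_bt_b$ with $t_b\in T_{w_jb}$.
Let $b\ne y_{j+1}$ and $i=i(y_{j+1},b)$.
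The projection to the summand $(j,b)$ vanishes on $G_{w_jb'}$ for $b'\ne b$, so $\Theta_{j,b}(t_b)=p_i$.
It also vanishes on the groups of all longer words beginning with $w_jb$.
Thus $t_b\in L_0(G_{w_jb})$, and the value $p_i$ forces $t_b\in\ell_i(G_{w_jb})$.

In the summand $*$, and in each summand $(j',b')$ with $j'>j$, the projection of $G_{w_jb}$ is spanned by vectors $g_w$ with $w$ beginning with $w_jb$.
On these vectors the relevant linear form takes values that are multiples of $\phi_{y_{j+1}}(g_b)$, and so are killed by $p_i$.
Therefore $\Theta_*$ and all these $\Theta_{j',b'}$ vanish at $t_b$.
It follows that $t_{y_{j+1}}\in T_{w_{j+1}}$ is $(j+1)$-good.
By induction, a $0$-good element of $T_\emptyset$ gives an element of $T_y$ on which $\Theta_*$ is nonzero.
This requires $y\in Y$, and the claim is proved.

We have obtained $2^{2^{mh}}$ distinct quotient hyperfields on $G$.
Each isomorphism class contains at most $30^{N^2}$ of them.
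Since $mh$ has order $(\log N)^{3/2}/\log\log N$, the theorem follows.
\end{proof}

A gap remains between the exponent $3/2$ here and the exponent $2$ in Theorem \ref{upper}.
The only source of the $3/2$ is the rank in Lemma \ref{vectors}.
If that rank could be lowered to $\exp(m^{\alpha+o(1)})$, the same proof would give the exponent $2-\alpha$.
So lowering the exponent in Theorem \ref{upper} would also prove that vectors of this kind cannot have rank $\exp(m^{o(1)})$.

\end{document}
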